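# Exponential ergodicity of any number of attracting Brownian hard balls

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cattiaux, Fradon, Kulik and Rœlly proved that two or three Brownian hard balls with quadratic attraction are exponentially ergodic, and expected the same for any number of balls. We prove this for all $n$ and all dimensions $d\ge2$, with an explicit rate that does not depend on $d$, and we prove a logarithmic Sobolev inequality. For weak attraction we find the exact asymptotic rate, uniformly in $n$ and $d$. For strong attraction we identify its exponential order. The relaxation time then stays bounded if $n\le d$, and grows exponentially, with an explicit exponent, if $n=d+1$.

## 1. Introduction

Let $n,d\ge2$ and $a,r>0$. Consider $n$ balls of diameter $r$ in $\mathbb R^d$ whose centres solve
$$dX_i=dW_i-a\sum_j(X_i-X_j)\,dt+\sum_j(X_i-X_j)\,dL_{ij}.$$
The $W_i$ are independent Brownian motions, and $L_{ij}=L_{ji}$ increases only when $|X_i-X_j|=r$. The positions $Y$ relative to the centre of mass live in the closure of
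$$D=\{y\in\mathcal H:\ |y_i-y_j|>r\text{ for }i\ne j\},\qquad \mathcal H=\Big\{y\in(\mathbb R^d)^n:\ \sum_i y_i=0\Big\}.$$
They satisfy
$$dY=dB-anY\,dt+\sum_{i<j}\nu_{ij}(Y)\,dL_{ij}.\tag{1}$$
Here $B$ is a standard Brownian motion in $\mathcal H$, and $\nu_{ij}(y)$ has $i$-th entry $y_i-y_j$, $j$-th entry $y_j-y_i$, and all other entries zero. The invariant law is
$$\pi(dy)=Z^{-1}e^{-aV(y)}1_D(y)\,dy,\qquad V(y)=\sum_{i<j}|y_i-y_j|^2=n|y|^2 .$$

We use the following facts, valid for every $n$ [1, Section 1 and Appendix]. The domain $D$ is locally Lipschitz. The process $Y$ is the symmetric diffusion associated with the form $\mathcal E(f)=\frac12\int|\nabla f|^2d\pi$ on $H^1(D,\pi)$. Its transition density $k_t(y,z)$ with respect to $\pi$ is continuous on $(0,\infty)\times\bar D\times\bar D$.

The spectral gap is $\lambda=\inf_f\mathcal E(f)/\operatorname{Var}_\pi f$. By density, the infimum may be taken over $f\in C_c^\infty(\mathcal H)$.

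### Previous results

Cattiaux, Fradon, Kulik and Rœlly [1, Theorem 1.2] proved that $Y$ is exponentially ergodic in total variation for $n=2,3$. For $n=2$ the gap is of order $\min(a,d/r^2)$, by Boissard, Cattiaux, Guillin and Miclo [2]. For $n=3$ the rate in [1] is not explicit. The case $n\ge4$ was left open in [1] and, to my knowledge, has remained open.

Recent gap estimates for hard spheres concern Glauber dynamics, in which balls are inserted and deleted [3, 4]. Uniform gaps are also known for diffusions with mean-field Coulomb repulsion [5]. These results do not cover (1), where a ball can be caged by the others.

### New results

Throughout, put
$$s=r\sqrt{2an^3}.$$

**Theorem 1.** For all $n,d\ge2$ and $a,r>0$ the following hold.

(a) The spectral gap satisfies
$$\frac{an}{56}\,e^{-8s-12s^2}\ \le\ \lambda\ <\ \min\Big(an,\frac d{r^2}\Big).$$

(b) There is $C=C(n,d,a,r)$ such that, for all $y\in\bar D$ and $t\ge0$,
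$$\|\mathrm{Law}_y(Y_t)-\pi\|_{TV}\le C(1+|y|)\,e^{-\lambda t}.$$

(c) For all $f\in H^1(D,\pi)$,
$$\operatorname{Ent}_\pi(f^2)\le\frac{4+nd(\log n+s+s^2)}{\lambda}\,\mathcal E(f).$$

In particular, $\lambda$ is of order $an$, uniformly in $n$ and $d$, as long as $s$ stays bounded. For small $s$ we obtain the exact constant.

**Theorem 2.** For all $n,d\ge2$ and $a,r>0$, we have $\lambda\ge an(1-8\sqrt s)$. Hence $\lambda/(an)\to1$ as $s\to0$, uniformly in $n$ and $d$.

For $y,z\in D$, let $\widehat V(y,z)$ be the infimum, over paths in $D$ from $y$ to $z$, of the maximum of $V$ along the path. Put $V_0=\inf_DV$ and
$$h=\sup_{y,z\in D}\big[\widehat V(y,z)-V(y)-V(z)+V_0\big]\ \ge0 .$$

**Theorem 3.** Fix $n,d\ge2$ and $r>0$.

(a) $\lim_{a\to\infty}a^{-1}\log\lambda=-h$.

(b) If $n=d+1$, then $h=\frac{n}{n-2}r^2$.

(c) If $n\le d$, then $\lambda\ge\dfrac1{656\,(nr^2+d/a)}$ for every $a>0$.

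For example, three balls have $\lambda=e^{-(3+o(1))ar^2}$ in the plane, whereas in $\mathbb R^3$ their gap stays bounded away from zero as $a\to\infty$. Part (b) shows that the exponential dependence on $ar^2$ in Theorem 1(a) cannot be removed. I do not claim that the power of $n$ in that exponent is optimal.

### Method and credit

If all balls move parallel to one axis, the reachable configurations form a convex polyhedron. This observation appears in the Monte Carlo work of Kapfer and Krauth [6]. We use these polyhedra to prove a gap for functions that are antisymmetric in two balls. Doubling the number of balls then gives the full gap.

The coupling for Theorem 2 is in the spirit of disagreement percolation. Theorem 3(a) adapts the argument of Holley, Kusuoka and Stroock [7] for compact manifolds. Theorem 3(c) applies the localization method [8, 9] to the Gram matrix of the configuration.

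## 2. Convex cells

Put $\varepsilon=r\sqrt{2an}$, so that $s=n\varepsilon$. Write $\gamma$ for the standard Gaussian measure in any dimension, and $\gamma_A$ for $\gamma$ conditioned on $A$. Let
$$\Omega_N=\{x\in(\mathbb R^d)^N:\ |x_i-x_j|>\varepsilon\text{ for }i\ne j\},\qquad \mu_N=\gamma_{\Omega_N},\qquad I(F)=\int|\nabla F|^2d\mu_N .$$
We use $N=n$ and $N=2n$, always with the same $\varepsilon$.

If $x\sim\mu_n$ has centre of mass $\bar x$, then $y=(x_i-\bar x)_i/\sqrt{2an}$ has law $\pi$. Moreover, $F(x)=f(y)$ satisfies
$$I(F)=\mathcal E(f)/(an).\tag{2}$$

On every nonempty open convex set $K$, the Bakry–Émery criterion [10] gives
$$\operatorname{Var}_{\gamma_K}g\le\int|\nabla g|^2d\gamma_K,\qquad \operatorname{Ent}_{\gamma_K}(g^2)\le2\int|\nabla g|^2d\gamma_K.\tag{3}$$

A *cell* is a nonempty set of the form
$$K=\{u\in\mathbb R^N:\ u_j-u_i>\ell_{ij}\text{ for all }(i,j)\in E\},\qquad 0\le\ell_{ij}\le\varepsilon,$$
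where $E$ is a set of ordered pairs. Cells are open and convex.

Write $x=(x^1,\dots,x^d)$, where $x^\alpha\in\mathbb R^N$ lists the $\alpha$-th coordinates of the balls. Fix all $x^\beta$ with $\beta\ne\alpha$, and put
$$b_{ij}=\varepsilon^2-\sum_{\beta\ne\alpha}(x_i^\beta-x_j^\beta)^2 .$$
The pair $\{i,j\}$ imposes no constraint on $x^\alpha$ if $b_{ij}<0$. Otherwise it imposes $|x^\alpha_i-x^\alpha_j|>\sqrt{b_{ij}}$. Fixing the signs of the constrained differences therefore partitions the allowed values of $x^\alpha$ into cells.

Let $P_\alpha$ be the Markov kernel that resamples $x^\alpha$ from $\gamma_K$, where $K$ is the cell containing $x^\alpha$. It is a conditional expectation for $\mu_N$.

The *clusters* of $u\in\mathbb R^N$ are the connected components of the graph that joins $i$ and $j$ when $|u_i-u_j|\le\varepsilon$. A label is *isolated* if its cluster is a singleton. A pair that constrains $x^\alpha$ lies in a single cluster of $x^\beta$, for every $\beta\neq\alpha$.

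**Lemma 4.** Let $K\subset\mathbb R^N$ be a cell, let $u\sim\gamma_K$, and put $\sigma=N\varepsilon$.

1. $\log(1/\gamma(K))\le N(\log N+\sigma+\sigma^2)$.
2. $\mathbb E|u|^2\le N(1+\sigma/2)^2$.
3. If $N\ge4$, any two given labels are both isolated with probability at least $e^{-2\sigma-3\sigma^2/2}$.
4. If $\sigma\le1/64$, the cluster $C_i$ of any given label satisfies $\mathbb E\big[|C_i|\,1_{|C_i|\ge2}\big]\le12\sigma$.

*Proof.* Up to a null set, $\mathbb R^N$ is the union of the $N!$ chambers determined by the order of the coordinates. Fix a chamber $W$ meeting $K$. It suffices to prove parts 2–4 conditionally on $W$.

Relabel so that $W=\{u_1<\dots<u_N\}$, and call $g_k=u_{k+1}-u_k$ the gaps. Every $(i,j)\in E$ has $i<j$, so increasing gaps preserves $K\cap W$. Increases of total size at most $\ell$ are realised by adding a vector $v$ with $\|v\|_\infty\le\ell/2$, and hence $|v|\le\ell\sqrt N/2$. For any set $A$ of positive measure, Jensen's inequality gives
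$$\gamma(A+v)=\int_Ae^{-u\cdot v-|v|^2/2}d\gamma\ \ge\ \gamma(A)\exp\Big(-|v|\int|u|\,d\gamma_A-\frac{|v|^2}2\Big).\tag{4}$$

*Part 1.* If $v$ increases every gap by $\varepsilon$, then $W+v\subset K$. Apply (4) with $A=W$, using $\gamma(W)=1/N!$, $\int|u|\,d\gamma_W\le\sqrt N$ and $|v|\le\sigma\sqrt N/2$.

*Part 2.* For $J\subset\{1,\dots,N-1\}$, consider the convex set
$$A_J=\{u\in K\cap W:\ g_k<\varepsilon\text{ for all }k\in J\},$$
and suppose it is nonempty. Take one of its points, replace each gap $g_k$ by $\min(g_k,\varepsilon)$, and centre the range of the coordinates at $0$. This gives $u_*\in\bar A_J$ with $|u_*|\le\sigma\sqrt N/2$.

By convexity, the field $u-u_*$ has nonnegative outward component on $\partial A_J$. The divergence theorem gives $\int u\cdot(u-u_*)\,d\gamma_{A_J}\le N$, so
$$\Big(\int|u|^2d\gamma_{A_J}\Big)^{1/2}\le\sqrt N+|u_*|\le\sqrt N(1+\sigma/2).$$
The case $J=\emptyset$ is part 2. Together with (4), this also shows that, for increases of total size at most $\ell$,
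$$\gamma(A_J+v)\ge\gamma(A_J)\exp\Big(-\frac{N\ell}2\Big(1+\frac\sigma2\Big)-\frac{N\ell^2}8\Big).\tag{5}$$

*Part 3.* Increase by $\varepsilon$ each of the at most four gaps adjacent to the two labels. Both labels become isolated. Apply (5) with $J=\emptyset$ and $\ell=4\varepsilon$, noting that $2N\varepsilon^2\le\sigma^2/2$.

*Part 4.* Let $|J|=j$. Increase each gap in $J$ by an integer multiple of $\varepsilon$ lying in $[0,2/N]$. This produces at least $(2/\sigma)^j$ disjoint translates of $A_J$ inside $K\cap W$. By (5) with $\ell=2j/N$, each has measure at least $e^{-j(3+\sigma)/2}\gamma(A_J)$. Therefore
$$\gamma_{K\cap W}(A_J)\le\Big(\frac\sigma2e^{(3+\sigma)/2}\Big)^j\le\Big(\frac{5\sigma}2\Big)^j.$$
If $|C_i|=j+1$, then all gaps in one of at most $j+1$ specified sets of $j$ gaps are at most $\varepsilon$. Since $(j+1)^2\le4^j$, the expectation in part 4 is at most $\sum_{j\ge1}(10\sigma)^j\le12\sigma$. ∎

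We also need a standard inequality for orthogonal projections $\Pi_1,\Pi_2$ with $\rho=\|\Pi_1\Pi_2\|$:
$$\|g-\Pi_1g\|^2+\|g-\Pi_2g\|^2\ge(1-\rho)\|g\|^2.\tag{6}$$
Indeed, $t=\|\Pi_1g\|^2+\|\Pi_2g\|^2$ satisfies $t=\langle g,\Pi_1g+\Pi_2g\rangle\le\|g\|\sqrt{(1+\rho)t}$, so $t\le(1+\rho)\|g\|^2$.

Let $K$ be open and convex, and let $\gamma_K(A)\ge p$. Take $\Pi_1$ to be the mean under $\gamma_K$ and $\Pi_2$ to be multiplication by $1_{A^c}$. Then $\rho\le\sqrt{1-p}\le1-p/2$, and (3) and (6) give
$$\int g^2d\gamma_K\le\frac2p\Big(\int_Ag^2d\gamma_K+\int|\nabla g|^2d\gamma_K\Big).\tag{7}$$

## 3. Proof of Theorem 1

### 3.1. Antisymmetric functions

**Lemma 5.** Let $C_*=14e^{8s+10s^2}$. If $g\in H^1(\Omega_{2n},\mu_{2n})$ changes sign when two given balls are exchanged, then $\|g\|^2\le C_*I(g)$.

*Proof.* All norms are in $L^2(\mu_{2n})$. Put $\sigma=2n\varepsilon=2s$, and let the two balls be $1$ and $2$. Let $A^\alpha$ be the event that both labels are isolated in $x^\alpha$. Applying (7) on each cell of $x^1$ and using Lemma 4(3), we get
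$$\|g\|^2\le\frac2{p_1}\big(\|g1_{A^1}\|^2+I(g)\big),\qquad p_1=e^{-2\sigma-3\sigma^2/2}.\tag{8}$$

On $A^1$, all constraints involving balls $1$ and $2$ hold automatically. So, conditionally on all other variables, $w=(x_1^\beta,x_2^\beta)_{\beta\ge2}$ is a standard Gaussian vector.

For $A^2$ to occur, $x_1^2$ and then $x_2^2$ must each avoid a set of length at most $2\sigma$. Each does so with probability at least $\gamma(|u|>\sigma)\ge e^{-\sigma-\sigma^2/2}$, where the last bound follows from (4). Applying (7) in the variable $w$ gives
$$\|g1_{A^1}\|^2\le\frac2{p_2}\big(\|g1_{A^1\cap A^2}\|^2+I(g)\big),\qquad p_2=e^{-2\sigma-\sigma^2}.\tag{9}$$

Let $\tau'$ exchange coordinates $2,\dots,d$ of the two balls, and let $\tau''$ exchange their first coordinates. On $A^1$, the map $\tau'$ preserves the conditional Gaussian law of $w$. So (3) gives
$$\|(g-g\circ\tau')1_{A^1}\|\le2\|\nabla_wg\|.$$
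Likewise, on $A^2$ the vector $w'=(x_1^1,x_2^1)$ is conditionally standard Gaussian, and
$$\|(g-g\circ\tau'')1_{A^2}\|\le2\|\nabla_{w'}g\|.$$

Both maps preserve the restriction of $\mu_{2n}$ to $A^1\cap A^2$. On that set, antisymmetry gives
$$2g=(g-g\circ\tau')+(g-g\circ\tau'')\circ\tau'.$$
Hence $\|g1_{A^1\cap A^2}\|^2\le(\|\nabla_wg\|+\|\nabla_{w'}g\|)^2\le2I(g)$. Inserting this in (9) and (8) yields $\|g\|^2\le14I(g)/(p_1p_2)=C_*I(g)$. ∎

**Corollary 6.** The inequality $\|g\|^2\le C_*I(g)$ holds for every $g\in H^1(\Omega_{2n},\mu_{2n})$ that is orthogonal to all permutation-invariant functions.

*Proof.* The self-adjoint operator associated with the closed form $I$ commutes with permutations of the balls. Let $\mathcal S$ be its spectral subspace for $[0,1/C_*)$. Every nonzero $g\in\mathcal S$ satisfies $C_*I(g)<\|g\|^2$.

If $F\in\mathcal S$ and $\tau$ is a transposition, then $F-F\circ\tau$ lies in $\mathcal S$ and changes sign under $\tau$. By Lemma 5 it vanishes. Thus $\mathcal S$ consists of permutation-invariant functions, and the claim follows from the spectral theorem. ∎

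### 3.2. Proof of (a)

Let $F\in H^1(\Omega_n,\mu_n)$. On $\Omega_{2n}$ define $g(x,z)=F(x)-F(z)$, where $x$ and $z$ each describe $n$ balls. This function changes sign under the permutation that exchanges the two groups, so Corollary 6 applies. Since $\mu_{2n}$ is $\mu_n\otimes\mu_n$ conditioned on $\Omega_{2n}$, we obtain
$$\iint1_{\Omega_{2n}}(x,z)\,(F(x)-F(z))^2\,\mu_n(dx)\mu_n(dz)\le2C_*I(F).\tag{10}$$

We claim that, for all $x,\tilde x\in\Omega_n$,
$$\mu_n\{z:\ (x,z)\in\Omega_{2n},\ (\tilde x,z)\in\Omega_{2n}\}\ \ge\ q:=e^{-3s^2/2}.$$
To see this, draw independent standard Gaussian points $z_1,\dots,z_n$ in turn. It suffices that the projection of each point on the first two coordinates avoids at most $3n$ previously determined discs of radius $\varepsilon$. The union of these discs has at most the Gaussian measure of the centred disc of radius $\varepsilon\sqrt{3n}$. Each step therefore succeeds with probability at least $e^{-3n\varepsilon^2/2}$. The event in the claim is contained in $\Omega_n$, so conditioning on $\Omega_n$ only increases its probability. This proves the claim.

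Now integrate
$$(F(x)-F(\tilde x))^2\le2(F(x)-F(z))^2+2(F(\tilde x)-F(z))^2$$
over such triples $(x,\tilde x,z)$. By (10), $2q\operatorname{Var}_{\mu_n}F\le8C_*I(F)$. Hence
$$\operatorname{Var}_{\mu_n}F\le56\,e^{8s+12s^2}I(F),$$
and (2) gives the lower bound on $\lambda$.

For the upper bound, let $m=d(n-1)=\dim\mathcal H$ and $R^2=\int|y|^2d\pi$. The measure $\pi$ is even, so testing with orthonormal linear coordinates gives $\lambda\le m/(2R^2)$. Since $V>\binom n2r^2$ on $D$, we have $R^2>(n-1)r^2/2$. Also, given the direction of $y$, the condition $y\in D$ says exactly that $|y|$ exceeds a positive threshold. So $R^2$ strictly exceeds its unconditioned Gaussian value $m/(2an)$. These two bounds give $\lambda<\min(an,d/r^2)$. ∎

### 3.3. Proof of (b)

Let $\psi(y)=\sum_{i<j}|y_i-y_j|$ and
$$\Phi(y)=1+\frac1n\sum_{i<j}\Big(|y_i-y_j|-\frac{nr}2\Big)^2=|y|^2-r\psi(y)+\text{const}.$$
These functions are smooth near $\bar D$. When $|y_i-y_j|=r$, we have $\nu_{ij}\cdot\nabla|y|^2=2r^2$ and
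$$\nu_{ij}\cdot\nabla\psi=2r+\sum_{k\ne i,j}(y_i-y_j)\cdot\Big(\frac{y_i-y_k}{|y_i-y_k|}-\frac{y_j-y_k}{|y_j-y_k|}\Big)\ge2r,$$
because the gradient of the Euclidean norm is monotone. Thus $\nu_{ij}\cdot\nabla\Phi\le0$, so every local time term in Itô's formula for $\Phi(Y)$ is nonincreasing.

The function $\psi$ is convex and homogeneous of degree one. Therefore
$$\big(\tfrac12\Delta-an\,y\cdot\nabla\big)\Phi\le m-2an|y|^2+anr\psi .$$
Since $\lambda<an$ and $\psi=O(|y|)$, the right side is at most $-2\lambda\Phi$ outside some compact set $\mathcal K\subset\bar D$. Let $\tau$ be the hitting time of $\mathcal K$. Then $e^{2\lambda(t\wedge\tau)}\Phi(Y_{t\wedge\tau})$ is a nonnegative local supermartingale. As $\Phi\ge1$, we get $\mathbb E_ye^{2\lambda\tau}\le\Phi(y)$.

For $t\ge1$, the spectral gap gives
$$\|\mathrm{Law}_z(Y_t)-\pi\|_{TV}\le e^{-\lambda(t-1)}\|k_1(z,\cdot)\|_{L^2(\pi)}=e^{-\lambda(t-1)}k_2(z,z)^{1/2}.$$
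By continuity of $k_2$, the left side is at most $C_0e^{-\lambda t}$ for all $z\in\mathcal K$ and $t\ge0$, for some $C_0\ge2$. The strong Markov property at $\tau$ now gives
$$\|\mathrm{Law}_y(Y_t)-\pi\|_{TV}\le C_0e^{-\lambda t}\,\mathbb E_ye^{\lambda\tau}\le C_0\sqrt{\Phi(y)}\,e^{-\lambda t}.$$
Since $\Phi=O(1+|y|^2)$, this proves (b). ∎

### 3.4. Proof of (c)

Let $\int F^2d\mu_n=1$ and $g=F^21_{\Omega_n}/\gamma(\Omega_n)$. By tensorization of entropy,
$$\operatorname{Ent}_{\mu_n}(F^2)\le\operatorname{Ent}_\gamma g\le\sum_{\alpha=1}^d\int\operatorname{Ent}^{(\alpha)}g\ d\gamma,$$
where $\operatorname{Ent}^{(\alpha)}$ is Gaussian entropy in the variable $x^\alpha$.

Fix the other variables, and put $w_K=\int_Kg\,d\gamma$ for each cell $K$ of $x^\alpha$, and $w=\sum_Kw_K$. Then
$$\operatorname{Ent}^{(\alpha)}g=\sum_K\gamma(K)\operatorname{Ent}_{\gamma_K}g+\sum_Kw_K\log\frac{w_K}{w\,\gamma(K)}.$$
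Bound the first sum by (3), and the second by $w_K\le w$ and Lemma 4(1). By homogeneity we obtain, for all $F$,
$$\operatorname{Ent}_{\mu_n}(F^2)\le2I(F)+b\int F^2d\mu_n,\qquad b=nd(\log n+s+s^2).$$

Rothaus's lemma [10, Section 5.1] states that $\operatorname{Ent}(F^2)\le\operatorname{Ent}((F-\mathbb EF)^2)+2\operatorname{Var}F$. Together with (2), it gives
$$\operatorname{Ent}_\pi(f^2)\le\frac2{an}\mathcal E(f)+(b+2)\operatorname{Var}_\pi f\le\frac{b+4}\lambda\,\mathcal E(f).\qquad∎$$

## 4. Proof of Theorem 2

We may assume $s<1/64$. We work on $\Omega_n$ and put $P=P_1$.

Let $Q$ be the kernel that resamples $x^2$ in its cell, and also replaces coordinates $3,\dots,d$ of every ball isolated in $x^1$ by independent standard Gaussians. Given $x^1$, these balls take part in no constraint. So $Q$ is a conditional expectation whose fibres are products of a cell and a Euclidean space.

The kernels $P$ and $Q$ move disjoint sets of variables. By (3),
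$$I(F)\ge\|F-PF\|^2+\|F-QF\|^2.$$
By (2) and (6), it therefore suffices to prove that $\|QP\|^2=\|PQP\|\le64s$ on functions of mean zero. We do this by coupling.

**A fact about clusters.** Suppose $u,\tilde u\in\mathbb R^n$ agree outside a set $B$ of labels. Let $B^+(u,\tilde u)$ be the union of all non-singleton clusters, of $u$ or of $\tilde u$, that meet $B$. Then each label $i\notin B^+(u,\tilde u)$ is either isolated in both vectors, or lies in a common cluster disjoint from $B$.

Indeed, suppose its $u$-cluster $C$ is not a singleton. Then $C$ misses $B$, so $C$ is contained in the $\tilde u$-cluster $\tilde C$ of $i$. By the same reasoning, $\tilde C\subset C$.

**Coupling one step.** The kernel $Q$ acts independently on the clusters of $x^1$. On each cluster its law depends only on the positions of the balls in that cluster. On a singleton it draws coordinates $2,\dots,d$ from $\gamma$. The kernel $P$ acts in the same way on the clusters of $x^2$, drawing first coordinates. So if $x$ and $\tilde x$ agree outside $B$, then:

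- their $Q$-steps can be coupled so that afterwards coordinates $2,\dots,d$ agree outside $B^+(x^1,\tilde x^1)$;
- their $P$-steps can be coupled so that afterwards the first coordinates agree outside $B^+(x^2,\tilde x^2)$.

**Iteration.** Run two copies of the sequence $P,Q,P,Q,\dots$ from arbitrary states, using these couplings. We construct sets $B_k$, determined before the $(k+1)$-st $P$-step, such that the copies agree outside $B_k$ after that step. Start with $B_0=\{1,\dots,n\}$, and put $\delta=12s$.

After that $P$-step, let $B'=B_k^+(x^1,\tilde x^1)$. Conditionally on the past, each of $x^1,\tilde x^1$ is Gaussian on a cell. Lemma 4(4) therefore gives
$$\mathbb E|B'|\le2\delta\,\mathbb E|B_k|.$$

After the following $Q$-step, the copies agree outside $B_k\cup B'$, and their coordinates $2,\dots,d$ agree outside $B'$. Let $B''=(B_k\cup B')^+(x^2,\tilde x^2)$. The set $B_k\cup B'$ was determined before this $Q$-step, so Lemma 4(4) gives
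$$\mathbb E|B''|\le2\delta(1+2\delta)\,\mathbb E|B_k|.$$

After the next $P$-step, the first coordinates agree outside $B''$. We may thus take $B_{k+1}=B'\cup B''$, and
$$\mathbb E|B_{k+1}|\le4\delta(1+\delta)\,\mathbb E|B_k|\le64s\,\mathbb E|B_k|.$$

For $k\ge1$ we have $(PQP)^k=(PQ)^kP$. Hence every bounded $F$ of mean zero satisfies
$$\|(PQP)^kF\|_\infty\le2n(64s)^k\|F\|_\infty.$$
The spectral measure of $F$ for the positive self-adjoint operator $PQP$ is therefore supported in $[0,64s]$. Such functions are dense among functions of mean zero, so $\|PQP\|\le64s$ there. ∎

## 5. Proof of Theorem 3

### 5.1. Proof of (a)

The open set $D$ is connected, since $\lambda>0$. So $\widehat V$ is finite. We use the elementary Laplace estimates
$$\liminf_{a\to\infty}\tfrac1a\log\pi(O)\ge V_0-\inf_OV,\qquad \limsup_{a\to\infty}\tfrac1a\log\pi(V\ge v)\le V_0-v,$$
where $O\subset D$ is open and nonempty.

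**Upper bound on $\lambda$.** If $h=0$, use $\lambda<d/r^2$. Otherwise take any $y,z$ with $\widehat V-V(y)-V(z)+V_0>0$, where $\widehat V=\widehat V(y,z)$. Then we can choose $v$ with $\max(V(y),V(z))<v<\widehat V$.

Let $O$ be the component of $D\cap\{V<\widehat V\}$ containing $y$. It does not contain $z$. The function
$$f=1_O\min\Big(1,\frac{\widehat V-V}{\widehat V-v}\Big)$$
is locally Lipschitz in $D$, and its gradient is bounded and supported in $\{V\ge v\}$. It equals $1$ near $y$ and $0$ near $z$. Since $\operatorname{Var}_\pi f\ge\pi(f=1)\pi(f=0)$,
$$\limsup_{a\to\infty}\tfrac1a\log\lambda\le-\big(v-V(y)-V(z)+V_0\big).$$
Let $v\uparrow\widehat V$ and take the supremum over $y,z$ to get the bound $-h$.

**Lower bound: reduction to a bounded set.** Let $a\ge1$ and
$$E_\alpha=\{x\in\Omega_n:\ |x^\alpha|^2>4dn(1+s/2)^2\}.$$
Lemma 4(2) gives $P_\alpha1_{E_\alpha}\le1/(4d)$. Hence
$$\int_{E_\alpha}F^2d\mu_n\le2\|F-P_\alpha F\|^2+2\int_{E_\alpha}(P_\alpha F)^2d\mu_n\le2\|\nabla_{x^\alpha}F\|^2+\frac{\|F\|^2}{2d}.$$
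Outside $\bigcup_\alpha E_\alpha$, we have $|y|^2\le2d^2(1+s/2)^2/a\le L^2$, with $L$ independent of $a\ge1$. Put $D_L=D\cap\{|y|\le L\}$. Summing over $\alpha$ and using (2), we get
$$\int f^2d\pi\le\frac4{an}\mathcal E(f)+2\int_{D_L}f^2d\pi.$$
Taking $f=1$ shows that $\pi(D_L)\ge1/2$. Subtracting from $f$ its mean on $D_L$ then gives
$$\operatorname{Var}_\pi f\le\frac4{an}\mathcal E(f)+2\iint_{D_L\times D_L}(f(y)-f(z))^2\,d\pi\,d\pi.\tag{11}$$

**Lower bound: the bounded part.** Fix $\eta>0$. Cover $D_L$ by finitely many bounded connected Lipschitz domains $O_i\subset D$, on each of which $V$ oscillates by at most $\eta$. Choose $z_i\in O_i$.

For each $i,j$, join $z_i$ to $z_j$ by a finite chain of balls in $D\cap\{V<\widehat V(z_i,z_j)+\eta\}$. Let $O_{ij}$ be the union of this chain with $O_i$ and $O_j$. It satisfies a Poincaré inequality for Lebesgue measure, because it is a connected finite union of open sets that do. Also, $V\le\widehat V(z_i,z_j)+\eta$ on $O_{ij}$, and $Z\ge ce^{-a(V_0+\eta)}$. So, with constants independent of $a$,
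$$\iint_{O_i\times O_j}(f(y)-f(z))^2d\pi\,d\pi\le\frac{Ce^{-a(V(z_i)+V(z_j)-2\eta)}}{Z^2}\int_{O_{ij}}|\nabla f|^2dy\le C'e^{a(h+4\eta)}\mathcal E(f).$$
By (11), $1/\lambda\le C_\eta e^{a(h+4\eta)}$. Letting $a\to\infty$ and then $\eta\to0$ finishes the proof. ∎

### 5.2. Gram matrices and proof of (b)

Let $k=n-1$. Choose an orthonormal basis of $\{c\in\mathbb R^n:\sum c_i=0\}$. This identifies $y\in\mathcal H$ isometrically with a $k\times d$ matrix $M$, with the Hilbert–Schmidt norm. Put $G=MM^T$. Then $|y|^2=\operatorname{tr}G$, and
$$|y_i-y_j|^2=\xi_{ij}^TG\,\xi_{ij}$$
for fixed vectors $\xi_{ij}$ with $|\xi_{ij}|^2=2$. Thus the hard-core constraints are linear in $G$. A regular simplex of side $r'$ has $G=\frac{r'^2}2\mathrm{Id}$.

Now let $n=d+1$, so that $M$ is square and $V_0=\binom n2r^2$. We first show that
$$\inf\{V(y):\ y\in D,\ \det M=0\}=V_1:=V_0+\tfrac n{n-2}r^2.\tag{12}$$

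If $\det M=0$, there is a unit vector $c\in\mathbb R^n$ with $\sum c_i=0$ and $\sum c_iy_i=0$. Then $\sum_{i,j}c_ic_j|y_i-y_j|^2=0$. Writing $|y_i-y_j|^2=r^2+e_{ij}$ with $e_{ij}>0$, this reads
$$\sum_{i<j}2c_ic_je_{ij}=r^2.$$
The projection of the indicator of $\{i,j\}$ onto the sum-zero vectors has squared norm $2-4/n$. Hence $2c_ic_j\le\frac12(c_i+c_j)^2\le\frac{n-2}n$, and so $V-V_0=\sum_{i<j}e_{ij}\ge\frac n{n-2}r^2$.

For equality, glue two regular simplices of side $r$ in $\mathbb R^{d-1}$ along a facet. All distances equal $r$ except the one between the apices, whose square is $r^2+\frac n{n-2}r^2$. Slight dilations of this configuration lie in $D$. This proves (12).

A path between regular simplices of opposite orientations must meet $\{\det M=0\}$. Letting their sides decrease to $r$ gives $h\ge V_1-V_0$.

Conversely, write any point of $D$ as $M=G^{1/2}U$ with $U\in O(d)$. For $r'>r$ close enough to $r$, the path
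$$t\mapsto\big((1-t)G+\tfrac{tr'^2}2\mathrm{Id}\big)^{1/2}U,\qquad 0\le t\le1,$$
stays in $D$, does not increase $V$, and ends at the regular simplex $r'U/\sqrt2$. Regular simplices of the same side and orientation are joined by rotations. If $M$ is singular, $U$ can be chosen with either sign of determinant, so $M$ is joined in this way to both orientations.

By (12), it follows that $\widehat V(y,z)\le\max(V(y),V(z),V_1)$ for all $y,z\in D$. Hence $h\le V_1-V_0$. ∎

### 5.3. Proof of (c)

Let $n\le d$, and write $M=SU$ with $S=G^{1/2}$ and $UU^T=\mathrm{Id}$. By the Wishart formula, $G$ and $U$ are independent under $\pi$, the frame $U$ is uniformly distributed, and the law $\nu$ of $G$ has density proportional to
$$(\det G)^{(d-n)/2}e^{-an\operatorname{tr}G}\quad\text{on}\quad\mathcal G=\{G\succ0:\ \xi_{ij}^TG\,\xi_{ij}>r^2\text{ for all }i<j\}.$$
The set $\mathcal G$ is convex and $d\ge n$, so $\nu$ is log-concave. Recall that $R^2=\int|y|^2d\pi=\int\operatorname{tr}G\,d\nu$.

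**Step 1: $2R^2\le nr^2+d/a$.** Put $G_*=\frac{r^2}2\mathrm{Id}$ and
$$\zeta(\kappa)=\int_{\mathcal G}(\det G)^{(d-n)/2}e^{-\kappa\operatorname{tr}(G-G_*)}dG.$$
For $0<t\le1$, the map $G\mapsto(1-t)G_*+tG$ sends $\mathcal G$ into itself. It has Jacobian $t^{k(k+1)/2}$ and multiplies $\det G$ by at least $t^k$. Hence $\zeta(\kappa/t)\ge t^{kd/2}\zeta(\kappa)$, so $\kappa^{kd/2}\zeta(\kappa)$ is nondecreasing. Its logarithmic derivative at $\kappa=an$ gives $R^2\le\frac{kr^2}2+\frac{kd}{2an}$, which implies the claim.

**Step 2: a one-dimensional estimate.** Let $\nu'$ be a log-concave probability measure on a line interval in $\mathcal G$, and put $R'^2=\int\operatorname{tr}G\,d\nu'$. We claim that every $C^1$ function $\phi$ of $S$ with values in $[0,1]$ satisfies
$$\operatorname{Var}_{\nu'}\phi\le R'\int|\nabla_S\phi|\,d\nu'.\tag{13}$$

This is trivial for a point mass. Otherwise write $G(t)=G_0+tH$, with $t$ in an open interval $T$. Let $\rho$ be the density of $t$ and $\Theta$ its distribution function, and assume that the median is $0$. Put $\delta(t)=\operatorname{dist}(t,\mathbb R\setminus T)$.

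Each eigenvalue $\eta$ of $E=G_0^{-1/2}HG_0^{-1/2}$ satisfies $1+t\eta>0$ on $T$. Hence $1+t\eta\ge|\eta|\delta(t)$, and in particular $1\ge|\eta|\delta(0)$. Differentiate $S^2=G$ in an eigenbasis of $G(t)$, with eigenvalues $g_i$, and use $(\sqrt{g_i}+\sqrt{g_j})^{-2}\le\frac18(g_i^{-1}+g_j^{-1})$. This gives
$$|S'(t)|^2=\sum_{i,j}\frac{H_{ij}^2}{(\sqrt{g_i}+\sqrt{g_j})^2}\le\frac14\operatorname{tr}(HG^{-1}H)=\frac14\operatorname{tr}\big(G_0E^2(\mathrm{Id}+tE)^{-1}\big)\le\frac{\operatorname{tr}G_0}{4\,\delta(0)\delta(t)}.$$

Let $w=\Theta(1-\Theta)/\rho$. Since $\rho$ is log-concave, $J=\rho\circ\Theta^{-1}$ is concave and positive on $(0,1)$. Thus $J(v)\le J(u)/(1-u)$ for $v<u$. With $u=\Theta(t)$, the distance from $t$ to the left end of $T$ is $\int_0^udv/J(v)\ge w(t)$. The same holds on the right, so $w(t)\le\delta(t)$.

Concavity also gives $J(u)\ge2\min(u,1-u)J(1/2)$, so $w(t)\le2w(0)\le2\delta(0)$. Therefore
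$$w(t)^2|S'(t)|^2\le\tfrac12\operatorname{tr}G_0\le R'^2.$$
The last inequality holds because $\operatorname{tr}G\ge\operatorname{tr}G_0$ with probability at least $1/2$. Finally,
$$\operatorname{Var}_{\nu'}\phi\le\frac12\iint|\phi(S)-\phi(\tilde S)|\,d\nu'd\nu'\le\int_T\Theta(1-\Theta)\,|S'|\,|\nabla_S\phi|\,dt,$$
and $\Theta(1-\Theta)|S'|\le R'\rho$. This proves (13).

**Step 3: a Poincaré inequality for $S$.** We use the localization theorem [9, Theorem 1.2] in the following form. Let $\nu$ be a probability measure with a smooth log-concave density on an open convex set, and let $\phi$ be bounded. Then $\nu$ is a mixture of log-concave probability measures, each carried by a line interval or a point, and each giving $\phi$ the same mean as $\nu$. In dimension one this is trivial.

Let $\phi$ be as in Step 2, with mean $\theta$. By Markov's inequality, the components with $R'^2\le2R^2$ have total weight at least $1/2$. On each component, $\operatorname{Var}_{\nu'}\phi=\theta(1-\theta)-\int\phi(1-\phi)\,d\nu'$. So (13) gives
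$$\sqrt2R\int|\nabla_S\phi|\,d\nu\ge\tfrac12\theta(1-\theta)-\int\phi(1-\phi)\,d\nu.$$

Let $g$ be a bounded $C^1$ function of $S$ with median $0$. Apply this inequality to $\phi=\chi_\eta(g-t)$, where $\chi_\eta$ increases smoothly from $0$ to $1$ on $[0,\eta]$. Integrating over $t\in\mathbb R$ and letting $\eta\to0$, we get
$$\sqrt2R\int|\nabla_Sg|\,d\nu\ge\frac12\int\nu(g>t)\,\nu(g\le t)\,dt\ge\frac14\int|g|\,d\nu.$$
Applying this to $g|g|$ and using Cauchy–Schwarz yields
$$\operatorname{Var}_\nu g\le128R^2\int|\nabla_Sg|^2d\nu.\tag{14}$$

**Step 4: rotations.** Let $f\in C_c^\infty(\mathcal H)$, $\mathcal I=\int|\nabla f|^2d\pi$ and $\bar f(U)=\mathbb E_Sf(SU)$. The map $S\mapsto SU$ is an isometry, so (14) gives
$$\mathbb E(f-\bar f)^2\le128R^2\mathcal I.$$

Since $k<d$, the frame $U$ has the law of $U_0O$, with $U_0$ fixed and $O$ Haar distributed on $SO(d)$. The Poincaré constant of $SO(d)$ in the Hilbert–Schmidt metric is $2/(d-1)\le2$, and $O\mapsto SU_0O$ is $|S|$-Lipschitz. Hence, for every $S$,
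$$\operatorname{Var}\bar f\le2\operatorname{Var}_Uf(SU)+2\,\mathbb E_U(f-\bar f)^2\le4|S|^2\,\mathbb E_U|\nabla f|^2+2\,\mathbb E_U(f-\bar f)^2.$$
Integrate over the event $\{|S|^2\le2R^2\}$, which has probability at least $1/2$. This gives $\operatorname{Var}\bar f\le528R^2\mathcal I$. With Step 1 and $\mathcal I=2\mathcal E(f)$, we conclude that
$$\operatorname{Var}_\pi f=\mathbb E(f-\bar f)^2+\operatorname{Var}\bar f\le656R^2\mathcal I\le656\,(nr^2+d/a)\,\mathcal E(f).\qquad∎$$
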